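\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Harnack inequality by cones]{A short proof of the Harnack inequality for degenerate elliptic equations with unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of Mooney's Harnack inequality for elliptic equations with $L^n$ drift that hold only where the gradient is large.
 It rests on one application of the area formula, and needs no covering lemma and no reduction to small drift.
\end{abstract}
\maketitle

\section{Introduction}
Let $n \geq 2$, and let
$$Lu = a^{ij}(x)u_{ij} + b^i(x)u_i$$
be an operator on $B_1 \subset \mathbb{R}^n$ with measurable coefficients, where $(a^{ij})$ is symmetric and
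$$0 < \lambda I \leq (a^{ij}(x)) \leq \Lambda I, \qquad \|b\|_{L^n(B_1)} \leq S.$$
Following \cite{M1}, we impose no equation at points of small gradient:

\begin{defn}
 Given $\gamma \geq 0$, $f \in L^n(B_1)$ and $u \in W^{2,n}(B_1)$, we write $L_{\gamma}u = f$ when $Lu = f$ almost everywhere in $\{|\nabla u| > \gamma\}$.
\end{defn}

For $\gamma = 0$, the Harnack inequality is due to Krylov and Safonov \cite{KS} when $b$ is bounded, and to Safonov \cite{Saf} when $b \in L^n$.
Imbert and Silvestre \cite{IS} treated $\gamma > 0$ with bounded drift. They combine a measure estimate obtained by sliding cusps,
a barrier, and a covering argument that yields an $L^{\epsilon}$ estimate. The recent extension by Phan \cite{P} follows the same scheme.

Mooney \cite{M1} allowed $\gamma > 0$ and $b \in L^n$ together. He proves a measure estimate by a dyadic decomposition and a Vitali covering,
and a doubling lemma by sliding barriers, both for small $S$. He removes the smallness using a refined ABP maximum principle and chains of balls
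in regions where the drift is small, and then appeals to the covering and scaling arguments of \cite{IS}.
Later he found a proof of the weak Harnack inequality that uses convex envelopes in place of coverings \cite{M2}, which Sen \cite{Sen} extended to parabolic equations.
The argument in \cite{M2} concerns the case $\gamma = 0$, $b = 0$.

Our purpose is to give a short and self-contained proof of the main theorem of \cite{M1}, in the following form:

\begin{thm}\label{Main}
 If $u \geq 0$ and $L_{\gamma}u = f$ in $B_1$, then
 $$\sup_{B_{1/2}} u \leq C\left(u(0) + \gamma + \|f\|_{L^n(B_1)}\right),$$
 where $C$ depends only on $n,\lambda,\Lambda$ and $S$.
\end{thm}

The statement in \cite{M1} is the case $f = 0$, $u(0) = 1$. A few more lines give the H\"{o}lder estimate from that paper:

\begin{thm}\label{Holder}
 If $L_{\gamma}u = f$ in $B_1$, then
 $$\|u\|_{C^{\alpha}(B_{1/2})} \leq C\left(\|u\|_{L^{\infty}(B_1)} + \gamma + \|f\|_{L^n(B_1)}\right),$$
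 where $\alpha \in (0,1)$ and $C$ depend only on $n,\lambda,\Lambda$ and $S$.
\end{thm}

The idea is to touch a small power $v$ of the solution from below by cones $t - s|x-y|$. We do not slide the cones. We fix the vertex $(y,t)$ under the graph
of $v$, and decrease the slope $s$ until contact occurs. The vertex is recovered from the contact point by a step of Newton's method for the equation $v = t$,
$$y = x + (t-v(x))\frac{\nabla v(x)}{|\nabla v(x)|^2}.$$
The slope at contact is large, so the equation is available. The resulting bound on the Jacobian of $x \mapsto y$ does not depend on the slope,
so all scales are handled at once, and the area formula gives
$$|\{v > t\} \cap B_1| \leq C\,|\{t/2 < v < t\}| + \text{(drift term)}.$$
This is the kind of inequality that usually comes from a covering lemma. Finally, the right side has a bounded sum over dyadic values of $t$,
however large $S$ is.

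\begin{rem}
 Several ingredients are borrowed. Applying the area formula to the map from contact points to vertices goes back to Cabr\'{e} \cite{C} and Savin \cite{S},
 and placing singular vertices over a superlevel set is an idea from \cite{IS}. An inequality of the above type, for contact sets of paraboloids, is the key to \cite{M2}.
 Passing to a power or logarithm of $u$ to gain a gradient term is classical (see Moser \cite{Mo}, and Le \cite{Le} for a use with unbounded drift).
 Our summation of the drift resembles the sum over dyadic slopes in \cite{M1}, Section $5$. The passage from the measure estimate to the theorems
 adapts standard arguments (see \cite{KS}, \cite{CC}, \cite{IS}). What is new, to our knowledge, is the use of cones with fixed vertex and free slope,
 and the resulting proof of Proposition \ref{MeasureEst}.
\end{rem}

Section $2$ reduces matters to smooth functions. Section $3$ contains the measure estimate, which is the heart of the proof.
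We iterate it along a segment in Section $4$, and deduce both theorems in Section $5$.

\section{Preliminaries}
Constants depending only on $n,\lambda,\Lambda,S$ are called universal, and $C$ denotes such a constant. We quote two textbook facts.
First, $C^{\infty}(\overline{B_1})$ is dense in $W^{2,n}(B_1)$, which embeds continuously in $C(\overline{B_1})$ (\cite{GT}, Chapter $7$).
Second, if $Y$ is a $C^1$ map from an open subset of $\mathbb{R}^n$ to $\mathbb{R}^n$ and $E$ is a Borel subset of its domain, then the area formula (\cite{EG}, Chapter $3$) gives
\begin{equation}\label{Area}
 |Y(E)| \leq \int_E |\det DY|\,dx.
\end{equation}

\begin{defn}
 Let $B$ be a ball. A function $u \in C^2(\overline{B})$ is \emph{admissible} in $B$ if
 $$|a^{ij}u_{ij}| \leq \beta|\nabla u| \quad \text{at every point of } B \text{ where } |\nabla u| > 1,$$
 for some coefficients $\lambda I \leq (a^{ij}(x)) \leq \Lambda I$ and some $\beta \geq 0$ with $\|\beta\|_{L^n(B)} \leq S+1$.
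\end{defn}

\begin{rem}[{\bf Scaling}]\label{Scaling}
 Admissibility is preserved by adding a constant, changing sign, and restricting to a smaller ball. It is also preserved by
 $u \mapsto \frac{1}{r}u(x_0 + rx)$, since this keeps the values of the gradient, and the new function $r\beta(x_0 + rx)$ has the same $L^n$ norm as $\beta$.
\end{rem}

Both the right side $f$ and the error made by smoothing can be absorbed into $\beta$:

\begin{lem}\label{Approx}
 If $L_{\gamma}u = f$ in $B_1$ and $K > \gamma + \|f\|_{L^n(B_1)}$, then $u/K$ is a uniform limit of functions admissible in $B_1$.
\end{lem}
\begin{proof}
 Dividing $u,\gamma,f$ by $K$, we may take $K = 1$. Choose $u_k \in C^{\infty}(\overline{B_1})$ converging to $u$ in $W^{2,n}(B_1)$, hence uniformly.
 Along a subsequence, $\nabla u_k$ and $D^2u_k$ converge almost everywhere, and $|a^{ij}(u_k)_{ij}| \leq g$ for a fixed $g \in L^n(B_1)$. Set
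 $$\beta_k = \frac{|a^{ij}(u_k)_{ij}|}{|\nabla u_k|} \quad \text{where } |\nabla u_k| > 1, \qquad \beta_k = 0 \quad \text{elsewhere},$$
 so that $\beta_k \leq g$. At almost every point where $|\nabla u| < 1$ we have $\beta_k = 0$ for large $k$. At almost every point where $|\nabla u| \geq 1 > \gamma$ the equation holds, so
 $$\limsup_{k \to \infty} \beta_k \leq \frac{|a^{ij}u_{ij}|}{|\nabla u|} \leq |b| + |f|.$$
 Fatou's lemma for $g^n - \beta_k^n$ gives $\limsup \|\beta_k\|_{L^n} \leq S + \|f\|_{L^n} < S+1$. Thus $u_k$ is admissible for large $k$.
\end{proof}

\section{Measure Estimate}
We now show that a bound at one point gives a bound on most of a nearby ball:

\begin{prop}[{\bf Measure Estimate}]\label{MeasureEst}
 There is a universal $M > 1$ such that if $u$ is admissible in $B_{5r}(x_0)$ and $u \geq r$ there, then
 $$u \leq M \min_{\overline{B_{2r}(x_0)}} u$$
 on more than half of $B_r(x_0)$ (in measure).
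\end{prop}

By Remark \ref{Scaling} we may assume throughout this section that $x_0 = 0$ and $r = 1$. Let
$$p = 1 + n\Lambda/\lambda, \qquad v = u^{1/p} \geq 1, \qquad m = \min_{\overline{B_2}} v.$$
We have
$$\nabla u = pv^{p-1}\nabla v, \qquad D^2u = pv^{p-1}\left(D^2v + (p-1)\frac{\nabla v \otimes \nabla v}{v}\right).$$
In particular $|\nabla u| \geq |\nabla v|$, and therefore
\begin{equation}\label{PowerEquation}
 a^{ij}v_{ij} \leq \beta|\nabla v| - n\Lambda\frac{|\nabla v|^2}{v} \quad \text{wherever } |\nabla v| > 1.
\end{equation}
On the open set $B_5 \cap \{\nabla v \neq 0\}$ we define, for each level $t$,
$$e = \frac{\nabla v}{|\nabla v|}, \qquad \rho_t = \frac{t-v}{|\nabla v|}.$$
At a contact point with a cone whose vertex is $(y,t)$, these are the direction and the distance to $y$. In the absence of drift, the last term in (\ref{PowerEquation})
forces contact to occur at height greater than $t/2$. The next lemma expresses this in measure.

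\begin{lem}\label{ConeLem}
 For every $t \geq 4m$,
 $$|\{v > t\} \cap B_1| \leq C(n,\lambda,\Lambda)\left(|\{t/2 < v < t\}| + \int_{\{0 < \rho_t < 4\}} \rho_t^n\beta^n\,dx\right).$$
\end{lem}
\begin{proof}
 Write $\rho = \rho_t$. Where $\nabla v \neq 0$, let
 $$Y(x) = x + (t-v)\frac{\nabla v}{|\nabla v|^2}, \qquad N = I - e \otimes e + \frac{t-v}{|\nabla v|^2}D^2v,$$
 and consider the Borel set
 $$E = \{x \in B_5: \ |\nabla v| > 1, \ \ 0 < \rho < 4, \ \ N \geq 0\}.$$

 \vspace{2mm}
 {\bf Touching by cones:} We claim that $\{v > t\} \cap B_1 \subset Y(E)$. Fix $y \in B_1$ with $v(y) > t$. The quotient
 $$\frac{t-v(x)}{|x-y|}$$
 tends to $-\infty$ as $x \to y$, so it attains its maximum $s$ over $\overline{B_5} \setminus \{y\}$ at some point $x$.
 Comparing with a point of $\overline{B_2}$ where $v = m$, we get
 $$s > \frac{t-m}{3} \geq \frac{t}{4} \geq 1, \qquad |x-y| = \frac{t-v(x)}{s} < \frac{t}{s} < 4.$$
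 Thus $x \in B_5$, and the cone $t - s|\cdot - y|$ touches $v$ from below at $x \neq y$. The gradients agree there, so at $x$ we have
 $$|\nabla v| = s, \qquad e = \frac{y-x}{|y-x|}, \qquad \rho = |y-x|.$$
 Hence $y = x + \rho e = Y(x)$. Comparing Hessians gives $D^2v \geq -\frac{s}{\rho}(I - e \otimes e)$, which says that $N \geq 0$. So $x \in E$, as claimed.

 \vspace{2mm}
 {\bf Jacobian bound:} The derivative of $\xi \mapsto \xi/|\xi|^2$ at $\nabla v$ is $|\nabla v|^{-2}(I - 2e \otimes e)$. It follows that
 $$DY = I - e \otimes e + \frac{t-v}{|\nabla v|^2}(I - 2e \otimes e)D^2v = (I - 2e \otimes e)N.$$
 The first factor is a reflection, so on $E$ we have $|\det DY| = \det N \leq (\tr N)^n$. On $E$ we also have $v < t$, and (\ref{PowerEquation}) gives
 $$\lambda \tr N \leq a^{ij}N_{ij} \leq n\Lambda + \frac{t-v}{|\nabla v|^2}\left(\beta|\nabla v| - n\Lambda\frac{|\nabla v|^2}{v}\right)
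 = \rho\beta + n\Lambda\left(2 - \frac{t}{v}\right).$$
 The quantity $2 - t/v$ is less than $1$, and is positive only if $v > t/2$. We conclude that
 $$|\det DY| \leq C(n,\lambda,\Lambda)\left(\chi_{\{t/2 < v < t\}} + \rho^n\beta^n\right) \quad \text{on } E,$$
 and the lemma follows from (\ref{Area}).
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{MeasureEst}}]
 We sum Lemma \ref{ConeLem} over $t = 2^km$, $k \geq 2$. The sets $\{t/2 < v < t\}$ are disjoint subsets of $\overline{B_5}$.
 As for the drift terms, $v > 0$ implies $\rho_{2t} \geq 2\rho_t$. So at each point, those of the numbers $\rho_{2^km}$ that lie in $(0,4)$ at least double from one to the next,
 and their $n$-th powers add up to at most $2 \cdot 4^n$. Therefore
 \begin{equation}\label{Sum}
  \sum_{k \geq 2} |\{v > 2^km\} \cap B_1| \leq C(n,\lambda,\Lambda)\left(1 + \int_{B_5} \beta^n\,dx\right) \leq C.
 \end{equation}
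 The terms are nonincreasing in $k$, so the one with index $k$ is at most $C/(k-1)$. Choose a universal $k$ for which this is less than $|B_1|/2$, and take $M = 2^{kp}$.
\end{proof}

\begin{rem}
 Inequality (\ref{Sum}) amounts to the logarithmic estimate
 $$\int_{B_1} \log \frac{u}{\min_{\overline{B_2}} u}\,dx \leq C(n,\lambda,\Lambda)\left(1 + \int_{B_5} \beta^n\,dx\right).$$
 The dependence on the drift has the right order. Indeed, $u = 1 + A|x|^2$ satisfies $\Delta u = \beta|\nabla u|$ in $\{|\nabla u| > 1\}$ with
 $\beta = n|x|^{-1}\chi_{\{2A|x| > 1\}}$, and both sides are comparable to $\log A$ for large $A$. This is a rescaling of an example in \cite{M1}.
\end{rem}

\section{Doubling Lemma}
Applying the measure estimate in a sequence of growing balls, we can compare any small ball with the origin, at the cost of a power of its radius.
Define the universal exponent $q > 0$ by $(11/10)^q = M$.

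\begin{lem}\label{Doubling}
 Assume that $u \geq 1$ is admissible in $B_1$. If $r > 0$ and $|x| + 5r \leq 1$, then $u \leq r^{-q}u(0)$ on more than half of $B_r(x)$.
\end{lem}
\begin{proof}
 We prove the statement for $r > (10/11)^j$ by induction on $j$. It is vacuous for $j = 0$, since $r \leq 1/5$. For the inductive step let $r' = 11r/10$.
 Since $M(r')^{-q} = r^{-q}$, by Proposition \ref{MeasureEst} it is enough to find one point of $\overline{B_{2r}(x)}$ where $u \leq (r')^{-q}u(0)$.
 If $|x| \leq 2r$, the origin is such a point. Otherwise, let $x' = x - \frac{r}{2}\frac{x}{|x|}$. Then
 $$|x'| + 5r' = |x| + 5r \leq 1, \qquad B_{r'}(x') \subset B_{2r}(x),$$
 and the inductive hypothesis provides such a point in $B_{r'}(x')$.
\end{proof}

\section{Harnack Inequality}
Both theorems come from the observation that two sets, each filling more than half of a ball, must intersect.

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
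 It suffices to show that
 \begin{equation}\label{Goal}
  \sup_{B_{1/2}} u \leq Cu(0) \quad \text{whenever } u \geq 1 \text{ is admissible in } B_1.
 \end{equation}
 Indeed, for $u$ as in the theorem, take admissible $u_k \to u/K$ from Lemma \ref{Approx} and apply (\ref{Goal}) to $u_k + 2$ for large $k$.
 In the limit $\sup_{B_{1/2}} u \leq C(u(0) + 2K)$, and we let $K$ decrease to $\gamma + \|f\|_{L^n(B_1)}$.

 To prove (\ref{Goal}), let $x_0$ maximize $(1-|x|)^qu(x)$ over $\overline{B_1}$, and set $d = 1-|x_0| > 0$ and $h = u(x_0)$.
 Define a universal $\theta \in (0,1)$ and a radius $r$ by
 $$(1-\theta)^{-q} = 1 + \frac{1}{2M}, \qquad 5r = \theta d.$$
 In $B_{5r}(x_0)$ we have $1-|x| \geq (1-\theta)d$, so $u \leq (1-\theta)^{-q}h$ by the choice of $x_0$. Hence the admissible function
 $$w = \left(1 + \frac{1}{2M}\right)h + 1 - u$$
 satisfies $w \geq 1 \geq r$ in this ball. By Proposition \ref{MeasureEst}, $w \leq Mw(x_0) = h/2 + M$ on more than half of $B_r(x_0)$.
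 By Lemma \ref{Doubling}, $u \leq r^{-q}u(0)$ on more than half of $B_r(x_0)$. At a point where both hold,
 $$h \leq u + w \leq r^{-q}u(0) + \frac{h}{2} + M.$$
 Since $d \leq 1 \leq u(0)$, this gives
 $$d^qh \leq 2(5/\theta)^qu(0) + 2M \leq Cu(0).$$
 Finally, $u \leq 2^qd^qh$ in $B_{1/2}$ by the choice of $x_0$, which proves (\ref{Goal}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Holder}}]
 By Lemma \ref{Approx} it suffices to show that $\|u\|_{C^{\alpha}(B_{1/2})} \leq C(\|u\|_{L^{\infty}(B_1)} + 1)$ for $u$ admissible in $B_1$.
 Fix $x_0 \in B_{1/2}$, and let $\omega(r)$ be the oscillation of $u$ in $B_r(x_0)$. For $5r \leq 1/2$, apply Proposition \ref{MeasureEst} to
 $$u - \inf_{B_{5r}(x_0)} u + r \qquad \text{and} \qquad \sup_{B_{5r}(x_0)} u - u + r.$$
 Adding the two conclusions at a point where both hold, we obtain
 $$\omega(5r) + 2r \leq M\left(\omega(5r) - \omega(2r) + 2r\right),$$
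 and so $\omega(2r) \leq (1 - 1/M)\,\omega(5r) + 2r$. Let $r_j = \frac{1}{2}(2/5)^j$, and choose a universal $\alpha \in (0,1)$ with $(2/5)^{\alpha} > 1 - 1/M$.
 Iteration gives
 $$\omega(r_j) \leq C\,r_j^{\alpha}\left(\omega(1/2) + 1\right) \quad \text{for all } j \geq 0,$$
 which is the desired estimate.
\end{proof}

\begin{thebibliography}{Saf}

\bibitem[C]{C} X. Cabr\'{e}, Nondivergent elliptic equations on manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} {\bf 50} (1997), 623--665.

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'{e}, \emph{Fully Nonlinear Elliptic Equations}, Colloquium Publications 43, Amer. Math. Soc., 1995.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

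\bibitem[IS]{IS} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large, \emph{J. Eur. Math. Soc.} {\bf 18} (2016), 1321--1338.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980), 161--175.

\bibitem[Le]{Le} N. Q. Le, On the Harnack inequality for degenerate and singular elliptic equations with unbounded lower order terms via sliding paraboloids, arXiv:1603.04763.

\bibitem[M1]{M1} C. Mooney, Harnack inequality for degenerate and singular elliptic equations with unbounded drift, \emph{J. Differential Equations} {\bf 258} (2015), 1577--1591; arXiv:1407.2874.

\bibitem[M2]{M2} C. Mooney, A proof of the Krylov--Safonov theorem without localization, \emph{Comm. Partial Differential Equations} {\bf 44} (2019), 681--690; arXiv:1811.04914.

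\bibitem[Mo]{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} {\bf 14} (1961), 577--591.

\bibitem[P]{P} T. Phan, Estimates on fully nonlinear elliptic equations with unrectifiable exceptional gradient sets, arXiv:2610.12430.

\bibitem[Saf]{Saf} M. V. Safonov, Non-divergence elliptic equations of second order with unbounded drift, in \emph{Nonlinear Partial Differential Equations and Related Topics}, Amer. Math. Soc. Transl. Ser. 2, vol. 229, 2010, 211--232.

\bibitem[S]{S} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

\bibitem[Sen]{Sen} A. Sen, A global proof of the weak Harnack inequality for parabolic equations in non-divergence form, arXiv:2606.05063.

\end{thebibliography}

\end{document}
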